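# A short proof of sharp nonuniqueness for the forced 2D Navier–Stokes and dissipative SQG equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Mengual–Solera nonuniqueness theorem, including the construction of the unstable vortex on which it rests. The vortex consists of two thin rings. The singular part of the interaction of each ring with itself is self-adjoint and annihilates constants, so its size is irrelevant. The linearized operator is then close to a normal operator with a non-real eigenvalue. One argument covers Navier–Stokes, SQG, the intermediate models, and also velocities more singular than that of SQG.

## 1. Introduction

Let $\Lambda=(-\Delta)^{1/2}$ on $\mathbb R^2$ and $\nabla^\perp=(-\partial_2,\partial_1)$. We consider

$$
\partial_t\theta+v[\theta]\cdot\nabla\theta+\Lambda^\beta\theta=f,\qquad v[\theta]=-\nabla^\perp\Lambda^{\alpha-2}\theta,\qquad \theta|_{t=0}=0. \tag{1}
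$$

The Navier–Stokes equation is the case $(\alpha,\beta)=(0,2)$, and dissipative SQG is the case $\alpha=1$. As in [MS], a *solution* is a real function $\theta$ that is smooth and solves the equation for $t>0$, such that $\theta$, $\theta v[\theta]$ and $\Lambda^{-1}f$ are in $L^1((0,T)\times\mathbb R^2)$ for all $T<\infty$, and

$$
\int_0^\infty\!\!\int_{\mathbb R^2}\big(\theta\,\partial_t\zeta+\theta v[\theta]\cdot\nabla\zeta-\theta\,\Lambda^\beta\zeta+\Lambda^{-1}f\,\Lambda\zeta\big)\,dx\,dt=0 \tag{2}
$$

for all $\zeta\in C_c^\infty([0,\infty)\times\mathbb R^2)$. Norms in time are taken over an arbitrary finite interval $[0,T]$.

**Theorem.** *Let $0\le\alpha<2$ and $0<\beta<3+\alpha$. There is a force $f$ for which (1) has two distinct global solutions $\theta_\pm$. For all $1\le q\le\infty$ and $s>\frac2q-4$, and in particular for all $s\ge-1$,*

$$
\|\Lambda^s\theta_\pm(t)\|_{L^q}+t\,\|\Lambda^sf(t)\|_{L^q}\le C_{s,q,T}\;t^{\frac1\beta\left(\frac2q-s-\beta+\alpha\right)},\qquad 0<t\le T. \tag{3}
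$$

*For such $s,q$ and all $1\le p\le\infty$:*

1. *$\Lambda^s\theta_\pm\in L^p_tL^q$ if $\frac\beta p+\frac2q>s+\beta-\alpha$.*
2. *$\Lambda^sf\in L^p_tL^q$ if $\frac\beta p+\frac2q>s+2\beta-\alpha$.*
3. *$\Lambda^s\theta_\pm\in C_tL^q$ if $\frac2q>s+\beta-\alpha$.*

*Moreover, $\Lambda^s\theta_\pm\in L^\infty_tL^{2/(s+\beta-\alpha)}$ whenever $0\le s+\beta-\alpha\le2$.*

### Previous work

For $0\le\alpha\le1$ and $s\ge-1$, this is the main theorem of Mengual and Solera [MS, Theorem 1.1]. Theirs is the only proof I know that covers this range.

The strategy has a longer history. Jia and Šverák [JS] proposed deriving nonuniqueness from instability in self-similar variables. Vishik [V] obtained such an instability from a large multiple of an unstable inviscid vortex. Dissipation was included in [ABC] and [AC]. A choice of force due to Golovkin [G], revived by Dolce and Mescolini [DM], reduces the problem to a linear one.

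The main difficulty is the unstable vortex. For $\alpha=0$, constructions simpler than Vishik's appear in [CFMS1] and [DM]. For general $\alpha\le1$, [MS] quotes the vortex from Castro, Faraco, Mengual and Solera [CFMS2]. The complete proof in [CFMS2] and [MS] uses:

- precise asymptotics of a parametric integral, to find an unstable piecewise constant vortex;
- an expansion and a fixed point argument, to smooth this vortex when $\alpha<1$;
- a different smoothing argument when $\alpha=1$, where a formerly lower-order term becomes dominant;
- a spectral perturbation argument, which for $\alpha=1$ needs a further splitting into a skew-adjoint operator and a compact commutator.

### What is new

We keep the Vishik–Golovkin strategy. We also keep the zero-mean two-ring profile and the substitution (8) from [CFMS1, CFMS2]. Such shielded vortices are classical [F].

The new part is the proof of instability in Section 2, which replaces the first three items above. We choose the radii by the intermediate value theorem so that the $2\times2$ matrix describing the two rings is *normal*. For the smooth vortex, the remaining singular term is self-adjoint and decouples exactly from this matrix. No asymptotic expansion, fixed point or case distinction is needed.

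The splitting in the fourth item also disappears, because on a single angular mode the operator in question is compact for every $\alpha<2$. Section 4 proves the decay estimates needed for $q<2$ and $s<0$, including the endpoint $(s,q)=(-1,1)$. The range $1<\alpha<2$ comes at no extra cost and is, to my knowledge, new.

### Tools

We use no result from the papers above. Besides basic Fourier analysis, Rellich's theorem and the Fredholm alternative, we need two textbook facts about operators on a Hilbert space.

**(A)** The non-real spectrum of a compact perturbation of a bounded self-adjoint operator consists of isolated eigenvalues. This follows from the analytic Fredholm theorem [RS, Theorem VI.14].

**(B)** If $-J$ generates a strongly continuous contraction semigroup $P_\tau$ and $\operatorname{Re}z>0$, then $(z+J)^{-1}=\int_0^\infty e^{-z\tau}P_\tau\,d\tau$, with norm at most $1/\operatorname{Re}z$. Adding a bounded skew-adjoint operator to $-J$ gives another such generator [EN, II.1.10 and III.2.7].

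We also use an operator version of Rouché's theorem.

**Lemma 1.** *Let $F,\tilde F$ be holomorphic families of bounded operators near a closed disc $D$. Suppose that $\|F^{-1}\|\le C$ on $\partial D$ and $\|F-\tilde F\|\le\frac1{3C}$ on $D$. If $F$ fails to be invertible somewhere in $D$, then so does $\tilde F$.*

*Proof.* Otherwise $\tilde F^{-1}$ is holomorphic. By a Neumann series its norm is at most $3C/2$ on $\partial D$, hence on $D$ by the maximum principle. Then $\|\tilde F^{-1}(F-\tilde F)\|\le\frac12$, so $F$ is invertible throughout $D$. ∎

## 2. An unstable vortex

### 2.1. The linearized operator

In polar coordinates $(r,\varphi)$, let

$$
U=\{W\in L^2(\mathbb R^2;\mathbb C):W=h(r)e^{2i\varphi}\}.
$$

If $W\in U$, then $\hat W$ is even and has zero mean on circles about the origin. We may therefore define $\Lambda^{\alpha-2}$ on all of $U$ by

$$
\Lambda^{\alpha-2}W=\mathcal F^{-1}\big(1_{|\xi|>1}|\xi|^{\alpha-2}\hat W\big)+\frac1{4\pi^2}\int_{|\xi|\le1}(\cos(x\cdot\xi)-1)\,|\xi|^{\alpha-2}\hat W(\xi)\,d\xi .
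$$

This agrees with the usual definition whenever $|\xi|^{\alpha-2}\hat W$ is locally integrable, and it preserves the angular dependence $e^{2i\varphi}$. The last integral is smooth in $x$. Hence

$$
\Lambda^{\alpha-2}:U\cap H^\gamma\to H^{\gamma+2-\alpha}_{\rm loc}\quad\text{is continuous for all }\gamma\ge0. \tag{4}
$$

Given a real $m\in C_c^\infty(0,\infty)$ with $\int m=0$, define the vortex

$$
\Theta(r)=\int_r^\infty m(\rho)\,\rho^{-2}\,d\rho .
$$

Then $\Theta\in C_c^\infty(\mathbb R^2)$ and $\int\Theta\,dx=\pi\int m=0$. Thus $\hat\Theta=O(|\xi|^2)$, and $\Psi=\Lambda^{\alpha-2}\Theta$ is a radial function in $H^\infty=\bigcap_\gamma H^\gamma$. The velocity is $v[\Theta]=\Omega\,x^\perp$, where

$$
\Omega=-\Psi'(r)/r=-\int_0^1(\partial_1^2\Psi)(tx_1,x_2)\,dt
$$

is real, radial, and bounded together with all its derivatives. For $W\in U$,

$$
v[\Theta]\cdot\nabla W+v[W]\cdot\nabla\Theta=\Omega\,\partial_\varphi W+\frac{\Theta'}r\,\partial_\varphi\Lambda^{\alpha-2}W=2i\,MW, \tag{5}
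$$

where

$$
M=\Omega-K,\qquad KW=r^{-3}m\,\Lambda^{\alpha-2}W.
$$

By (4), $M$ is bounded on each $U\cap H^\gamma$. Since $\alpha<2$, Rellich's theorem shows that $K$ is compact on $U$.

On compactly supported functions of zero mean, $\Lambda^{\alpha-2}$ is convolution with a locally integrable Riesz or logarithmic kernel $G(|x|)$. In both cases $G'(\delta)=-c\,\delta^{-1-\alpha}$ with $c>0$. Put $\delta=|r-\rho e^{i\varphi}|$. For $r\ne\rho$ we have $\partial_\varphi\delta=r\rho\sin\varphi/\delta$, and integration by parts gives

$$
\int_0^{2\pi}G(\delta)\cos n\varphi\,d\varphi=r\rho\,k_n(r,\rho),\qquad n=1,2,
$$

with the symmetric kernels

$$
k_1(r,\rho)=c\int_0^{2\pi}\frac{\sin^2\varphi}{\delta^{2+\alpha}}\,d\varphi,\qquad
k_2(r,\rho)=c\int_0^{2\pi}\frac{\sin^2\varphi\,\cos\varphi}{\delta^{2+\alpha}}\,d\varphi .
$$

Thus, for $h\in L^2$ with compact support in $(0,\infty)$,

$$
\Lambda^{\alpha-2}(he^{in\varphi})=re^{in\varphi}\int k_n(r,\rho)\,h(\rho)\,\rho^2\,d\rho. \tag{6}
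$$

Applying (6) to $(\partial_1+i\partial_2)\Theta=-r^{-2}m\,e^{i\varphi}$ gives

$$
\Omega(r)=\int k_1(r,\rho)\,m(\rho)\,d\rho. \tag{7}
$$

Let $X=L^2(|m|\,dr)$, and define a bounded injection $E:X\to U$ by

$$
E\eta=r^{-2}m\,\eta\,e^{2i\varphi}. \tag{8}
$$

By (6) and (7), $ME=EL$, where

$$
L\eta(r)=\int\big(k_1(r,\rho)\,\eta(r)-k_2(r,\rho)\,\eta(\rho)\big)\,m(\rho)\,d\rho. \tag{9}
$$

Equivalently, $L=\Omega-r^{-1}e^{-2i\varphi}\Lambda^{\alpha-2}E$. The last term is compact on $X$ by (4). So (A) applies to both $L$ and $M$.

### 2.2. The two radii

**Lemma 2.** *The kernel $\tilde k=k_1-k_2$ extends to a positive continuous function on $(0,\infty)^2$, and $k_2>0$. There is $r_1\in(0,1)$ such that*

$$
\tilde k(r_1,r_1)-k_1(r_1,1)=k_1(r_1,1)-\tilde k(1,1). \tag{10}
$$

*Proof.* We have

$$
\tilde k=c\int_0^{2\pi}\sin^2\varphi\,(1-\cos\varphi)\,\delta^{-2-\alpha}\,d\varphi>0.
$$

Since $\sin^2\varphi\le2(1-\cos\varphi)\le\delta^2/(r\rho)$, the integrand is at most $\delta^{2-\alpha}/(r\rho)^2$. Continuity follows by dominated convergence.

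Pair $\varphi$ with $\pi-\varphi$ in the formula for $k_2$:

$$
k_2=2c\int_0^{\pi/2}\sin^2\varphi\,\cos\varphi\,\Big(|r-\rho e^{i\varphi}|^{-2-\alpha}-|r+\rho e^{i\varphi}|^{-2-\alpha}\Big)\,d\varphi .
$$

The integrand is positive. Hence $k_2>0$, and $\liminf_{r\to1}k_2(r,1)>0$ by Fatou's lemma.

Consider the continuous function $\Phi(r)=\tilde k(r,r)+\tilde k(1,1)-2k_1(r,1)$ on $(0,1)$. As $r\to0$, we have $\tilde k(r,r)=r^{-2-\alpha}\tilde k(1,1)\to\infty$, while $k_1(r,1)$ stays bounded. So $\Phi>0$ near $0$. As $r\to1$, continuity of $\tilde k$ gives $\Phi(r)=-2k_2(r,1)+o(1)$. So $\Phi<0$ near $1$. Let $r_1$ be a zero of $\Phi$. ∎

Put $r_2=1$. Let $a$ be the common value of the two sides of (10), and let $\kappa=k_2(r_1,r_2)>0$. For example, when $\alpha=0$ one finds $r_1=1/\sqrt3$, $a=1/4$ and $\kappa=1/(4\sqrt3)$.

### 2.3. Instability

For $j=1,2$, let $m_j$ be any smooth probability density supported in $I_j=[r_j-\varepsilon,r_j+\varepsilon]$. Here $\varepsilon$ is small enough that the intervals are disjoint and lie in $(0,\infty)$. Take $m=m_1-m_2$.

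**Proposition 3.** *For small $\varepsilon$, the operator $M$ has an eigenvalue with positive imaginary part.*

*Proof.* Put $\sigma_1=1$, $\sigma_2=-1$ and $j'=3-j$. For $r\in I_j$, substitute $k_1=k_2+\tilde k$ in the part of (9) with $\rho\in I_j$. This gives

$$
\begin{aligned}
L\eta(r)={}&\sigma_j\int k_2(r,\rho)\big(\eta(r)-\eta(\rho)\big)\,m_j(\rho)\,d\rho\\
&+\sigma_j\,\eta(r)\int\big(\tilde k(r,\rho)\,m_j(\rho)-k_1(r,\rho)\,m_{j'}(\rho)\big)\,d\rho\\
&+\sigma_j\int k_2(r,\rho)\,\eta(\rho)\,m_{j'}(\rho)\,d\rho .
\end{aligned}
$$

Call the first line $S\eta$. For fixed $\varepsilon$, the operator $S$ is bounded on $X$ by Schur's test: we have $0<k_2<k_1$, and $\int k_1m_j\,d\rho$ is bounded on $I_j$ because $G(|x|)$ is locally integrable. Since $k_2$ is real and symmetric, $S$ is self-adjoint. Its norm may blow up as $\varepsilon\to0$, but this will not matter.

The kernel $\tilde k$ is continuous everywhere, and $k_1,k_2$ are continuous off the diagonal. Thus, by (10), the coefficient of $\eta(r)$ in the second line is $a+o(1)$ as $\varepsilon\to0$, uniformly on both intervals. The kernel $k_2$ in the third line is uniformly $\kappa+o(1)$. Since the $m_j$ are probability densities,

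$$
\|L-N\|_{X\to X}\to0,\qquad\text{where}\quad N=S+a+\kappa Q,\quad Q\eta|_{I_j}=\sigma_j\int\eta\,m_{j'}\,d\rho .
$$

Let $X_0$ be the span of the orthonormal vectors $1_{I_1},1_{I_2}$. The operator $S$ vanishes on $X_0$, and $Q$ vanishes on $X_0^\perp$. Hence, on $X=X_0\oplus X_0^\perp$,

$$
N=\begin{pmatrix}a&\kappa\\-\kappa&a\end{pmatrix}\oplus(S+a)|_{X_0^\perp}.
$$

So $N$ is normal, it has the eigenvalues $a\pm i\kappa$, and the rest of its spectrum is real. It follows that, *for every $\varepsilon$*,

$$
\|(N-\mu)^{-1}\|\le2/\kappa\qquad\text{on the circle }|\mu-a-i\kappa|=\kappa/2.
$$

Choose $\varepsilon$ so that $\|L-N\|\le\kappa/6$. By Lemma 1, $L-\mu$ is not invertible for some $\mu$ with $|\mu-a-i\kappa|\le\kappa/2$. By (A), $\mu$ is an eigenvalue of $L$. Since $ME=EL$ and $E$ is injective, it is also an eigenvalue of $M$. ∎

From now on $\varepsilon$, and hence $\Theta$, is fixed.

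## 3. Adding the dissipation

In self-similar variables, the fractional heat flow is

$$
P_\tau g=e^{-(1-e^{-\tau})\Lambda^\beta}\big[g(e^{\tau/\beta}\,\cdot)\big],\qquad\tau\ge0. \tag{11}
$$

Taking Fourier transforms shows that this is a strongly continuous contraction semigroup on $U$. Denote its generator by $-J$. The domain of $J$ contains $U\cap C_c^\infty$, and on the whole domain

$$
J=\Lambda^\beta-\tfrac1\beta\,x\cdot\nabla
$$

in the sense of distributions. The next step is Vishik's large-amplitude argument, in a resolvent form similar to that of [ABC, AC].

**Proposition 4.** *There are $A>0$, $z\in\mathbb C$ with $\operatorname{Re}z>\alpha/\beta$, and a nonzero $W\in U\cap H^\infty$ in the domain of $J$, such that*

$$
(z+J+2iAM)W=0. \tag{12}
$$

*Proof.* Let $\mu$ be the eigenvalue from Proposition 3. By (A), there is a closed disc $D\subset\{\operatorname{Re}\lambda>0\}$ centred at $-i\mu$ such that $\lambda+iM$ is invertible for $\lambda\in\partial D$. For $\nu\ge0$ and $\operatorname{Re}\lambda>0$, put

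$$
R_\nu(\lambda)=(\lambda+i\Omega+\nu J)^{-1},\qquad F_\nu(\lambda)=I-iR_\nu(\lambda)K.
$$

By (B), $\|R_\nu(\lambda)\|\le1/\operatorname{Re}\lambda$. For $g\in U\cap C_c^\infty$, the function $R_0g=g/(\lambda+i\Omega)$ is also in $U\cap C_c^\infty$, and

$$
R_\nu g-R_0g=-\nu R_\nu JR_0g\to0\qquad(\nu\to0)
$$

uniformly for $\lambda\in D$. By density and the uniform bound, the convergence is also uniform for $g$ in compact subsets of $U$. Since $K$ is compact, $F_\nu\to F_0$ in operator norm, uniformly on $D$.

Now $F_0=R_0\,(\lambda+iM)$ is invertible on $\partial D$ but not at the centre of $D$. By Lemma 1 and the Fredholm alternative, for every small $\nu>0$ there are $\lambda\in D$ and $W\ne0$ with $W=iR_\nu(\lambda)KW$. This means $(\lambda+\nu J+iM)W=0$, which is (12) with $z=\lambda/\nu$ and $A=1/(2\nu)$. For small $\nu$ we have $\operatorname{Re}z>\alpha/\beta$.

By (12) and (B),

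$$
W=-2iA\int_0^\infty e^{-z\tau}P_\tau MW\,d\tau. \tag{13}
$$

For $\gamma\ge0$, formula (11) gives $\|P_\tau\|_{H^\gamma\to H^{\gamma+\beta/2}}\le C_\gamma(1+\tau^{-1/2})$. Indeed, for $\tau\le1$ the dilation is uniformly bounded on $H^\gamma$, and the heat factor gains $\beta/2$ derivatives at a cost $C\tau^{-1/2}$. For $\tau\ge1$ the dilation is a contraction on $L^2$, and the heat factor maps $L^2$ uniformly into every Sobolev space.

Since $M$ preserves $U\cap H^\gamma$, (13) shows that $W\in H^\gamma$ implies $W\in H^{\gamma+\beta/2}$. Hence $W\in H^\infty$. ∎

## 4. Decay of the profiles

Let $\mathcal D_1\subset H^\infty$ be the space of functions whose derivatives of all orders $\ge0$ are integrable. The product of two $H^\infty$ functions lies in $\mathcal D_1$.

Fix a real radial function $\chi$ with $\hat\chi\in C_c^\infty(\mathbb R^2\setminus\{0\})$ and $\int_0^\infty\hat\chi(\ell\xi)\,d\ell/\ell=1$ for $\xi\ne0$. Put $\chi_\ell=\ell^{-2}\chi(\cdot/\ell)$. Call $g$ *admissible* if

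$$
g\in\mathcal D_1\qquad\text{and}\qquad[g]:=\sup_{\ell>0}\ell^2\|\chi_\ell*g\|_{L^1}<\infty .
$$

**Lemma 5.**

*(a) Let $g$ be admissible and $1\le q\le\infty$. Let $\mathcal P$ be a Fourier multiplier whose symbol is smooth away from $0$ and homogeneous of degree $s>\frac2q-4$. Then $\mathcal Pg\in L^q$, and $\mathcal Pg$ is continuous and vanishes at infinity.*

*(b) If $Y\in\mathcal D_1$ is an odd vector field with $|x|Y\in L^1$, then $\operatorname{div}Y$ is admissible.*

*Proof.* (a) The transform $\hat g$ decays rapidly. Taking $\ell$ comparable to $1/|\xi|$ in the definition of $[g]$ gives $\hat g=O(|\xi|^2)$. Hence $\mathcal Pg$ has an integrable Fourier transform, and $\mathcal Pg=\int_0^\infty\mathcal P(\chi_\ell*g)\,d\ell/\ell$. Bernstein's inequalities give, for every $n$,

$$
\|\mathcal P(\chi_\ell*g)\|_{L^q}\le C\ell^{\frac2q-2-s}\|\chi_\ell*g\|_{L^1}\le C_n\,\ell^{\frac2q-2-s}\min(\ell^{-2},\ell^n).
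$$

For large $n$ this is integrable with respect to $d\ell/\ell$.

(b) Since $\int Y=0$,

$$
\chi_\ell*\operatorname{div}Y(x)=\int\big(\nabla\chi_\ell(x-y)-\nabla\chi_\ell(x)\big)\cdot Y(y)\,dy .
$$

Its $L^1$ norm is at most $\|\nabla^2\chi_\ell\|_{L^1}\,\||y|Y\|_{L^1}=C\ell^{-2}$. ∎

We also recall that the fractional heat kernel $\Gamma_\beta=\mathcal F^{-1}e^{-|\xi|^\beta}$ lies in $\mathcal D_1$. To see this, subtract the Gaussian $\Gamma_2$. Rescaling the symbol to the support of $\hat\chi$ gives

$$
\|\chi_\ell*(\Gamma_\beta-\Gamma_2)\|_{L^1}\le C_n\min(\ell^{-\min(\beta,2)},\ell^n)
$$

for every $n$. Now integrate in $\ell$ as in (a).

Write $W=W_1+iW_2$ with $W_1,W_2$ real.

**Lemma 6.** *The functions $\Theta$, $x\cdot\nabla\Theta$, $W_j$ and $v[W_j]\cdot\nabla W_k$, for $j,k\in\{1,2\}$, are admissible.*

*Proof.* A radial $g\in C_c^\infty$ of zero mean is the divergence of the odd $C_c^\infty$ field $x\int_0^1g(tx)\,t\,dt$. So Lemma 5(b) applies to $\Theta$ and $x\cdot\nabla\Theta$.

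By (5), $2iMW$ is the divergence of the odd field $Wv[\Theta]+\Theta v[W]$. The second summand is in $C_c^\infty$ by (4). In the first, both factors are in $H^\infty$. Also $|x|v[\Theta]\in L^2$, because $\xi^\perp|\xi|^{\alpha-2}\hat\Theta\in H^1$. So $g=MW$ is admissible by Lemma 5(b).

By (11), $P_\tau$ is a dilation followed by convolution with an $L^1$-preserving rescaling of $\Gamma_\beta$. Hence

$$
[P_\tau g]\le\|\Gamma_\beta\|_{L^1}\,e^{-4\tau/\beta}\,[g].
$$

Each derivative of $P_\tau g$ is also bounded in $L^1$ uniformly in $\tau$: put the derivatives on $g$ when $\tau\le1$, and on the kernel when $\tau\ge1$. By (13), $W$ is admissible, and therefore so are $W_1$ and $W_2$.

Finally, $v[W_j]\cdot\nabla W_k$ is the divergence of the odd field $W_kv[W_j]$. Since $\hat W_j$ decays rapidly and is $O(|\xi|^2)$, we have $v[W_j]\in H^\infty$. Lemma 5(a) with $s=\alpha-1$ gives $v[W_j]\in L^1$. Writing $W=h(r)e^{2i\varphi}$, we also have

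$$
r|h(r)|\le\int_r^\infty|h'(\rho)|\,\rho\,d\rho\le\|\nabla W\|_{L^1}.
$$

So $|x|W_k$ is bounded, and Lemma 5(b) applies once more. ∎

## 5. Proof of the theorem

**The two solutions.** For $t>0$, put $y=x/t^{1/\beta}$ and

$$
u=A\,t^{\frac\alpha\beta-1}\,\Theta(y),\qquad w=\operatorname{Re}\big(t^zW(y)\big).
$$

Since $u$ is radial, $v[u]\cdot\nabla u=0$. By scaling, (5) and (12),

$$
\partial_tw+\Lambda^\beta w+v[u]\cdot\nabla w+v[w]\cdot\nabla u=\operatorname{Re}\Big(t^{z-1}\big((z+J+2iAM)W\big)(y)\Big)=0 .
$$

Following Golovkin, set

$$
\theta_\pm=u\pm w,\qquad f=\partial_tu+\Lambda^\beta u+v[w]\cdot\nabla w .
$$

Both $\theta_+$ and $\theta_-$ are smooth and solve the equation for $t>0$ with the same force $f$. They differ at every $t>0$, because a nonzero function of the form $h(r)e^{2i\varphi}$ has nonzero real part.

**The estimates.** Define real functions $c_1,c_2$ by $c_1(t)-ic_2(t)=t^{z+1-\alpha/\beta}$. They are continuous and bounded on $(0,T]$, and

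$$
\theta_\pm=t^{\frac\alpha\beta-1}\Big(A\Theta\pm\sum_jc_jW_j\Big)(y),
$$

$$
f=t^{\frac\alpha\beta-2}\Big(A\big(\tfrac\alpha\beta-1\big)\Theta-\tfrac A\beta\,y\cdot\nabla\Theta+A\Lambda^\beta\Theta+\sum_{j,k}c_jc_k\,v[W_j]\cdot\nabla W_k\Big)(y).
$$

By Lemmas 5(a) and 6, each of the finitely many profiles $g$ in these formulas has $\Lambda^sg\in L^q$ for $s>\frac2q-4$. For $g=\Lambda^\beta\Theta$, apply Lemma 5(a) to $\Theta$ with degree $s+\beta$. Since

$$
\|\Lambda^s[g(\cdot/t^{1/\beta})]\|_{L^q}=t^{\frac1\beta(\frac2q-s)}\|\Lambda^sg\|_{L^q},
$$

we obtain (3).

Assertions 1 and 2 follow by taking $L^p$ norms of (3) in time.

Dilations act continuously on $L^q$ for $q<\infty$, and on continuous functions vanishing at infinity. So $t\mapsto\Lambda^s\theta_\pm(t)\in L^q$ is continuous for $t>0$, also when $q=\infty$. If $\frac2q>s+\beta-\alpha$, it tends to $0$ as $t\to0$ by (3). This proves assertion 3.

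In the critical case $\frac2q=s+\beta-\alpha$, we have $s-\frac2q=\alpha-\beta>-3$. So (3) applies, with exponent zero. This proves the last assertion.

**The initial condition.** Since $\|v[\theta]\|_{L^2}=\|\Lambda^{\alpha-1}\theta\|_{L^2}$, estimate (3) and the Cauchy–Schwarz inequality give

$$
\|\theta_\pm(t)\|_{L^1}\le Ct^{\frac{2+\alpha}\beta-1},\qquad
\|\theta_\pm v[\theta_\pm](t)\|_{L^1}+\|\Lambda^{-1}f(t)\|_{L^1}\le Ct^{\frac{3+\alpha}\beta-2}.
$$

Both bounds are integrable on $(0,T)$, the second because $\beta<3+\alpha$. Multiply the equation by $\zeta$ and integrate by parts over $t>t_0$. The boundary term satisfies

$$
\Big|\int\theta_\pm(t_0)\,\zeta(t_0)\,dx\Big|\le\|\Lambda^{-1}\theta_\pm(t_0)\|_{L^1}\|\Lambda\zeta(t_0)\|_{L^\infty}\le Ct_0^{\frac{3+\alpha}\beta-1}.
$$

It tends to $0$ as $t_0\to0$, which gives (2). ∎

## References

[ABC] D. Albritton, E. Bruè, M. Colombo, *Non-uniqueness of Leray solutions of the forced Navier–Stokes equations*, Ann. of Math. 196 (2022), 415–455.

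[AC] D. Albritton, M. Colombo, *Non-uniqueness of Leray solutions to the hypodissipative Navier–Stokes equations in two dimensions*, Comm. Math. Phys. 402 (2023), 429–446.

[CFMS1] Á. Castro, D. Faraco, F. Mengual, M. Solera, *A proof of Vishik's nonuniqueness theorem for the forced 2D Euler equation*, J. Reine Angew. Math. 824 (2025), 253–288.

[CFMS2] Á. Castro, D. Faraco, F. Mengual, M. Solera, *Unstable vortices, sharp non-uniqueness with forcing, and global smooth solutions for the SQG equation*, arXiv:2502.10274.

[DM] M. Dolce, G. Mescolini, *Self-similar instability and forced nonuniqueness: an application to the 2D Euler equations*, J. London Math. Soc. 112 (2025); arXiv:2411.18452.

[EN] K.-J. Engel, R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations*, Springer, 2000.

[F] G. R. Flierl, *On the instability of geostrophic vortices*, J. Fluid Mech. 197 (1988), 349–388.

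[G] K. K. Golovkin, *Nonuniqueness of the solutions of certain boundary problems for the equations of hydromechanics*, USSR Comput. Math. Math. Phys. 4 (1964).

[JS] H. Jia, V. Šverák, *Are the incompressible 3d Navier–Stokes equations locally ill-posed in the natural energy space?*, J. Funct. Anal. 268 (2015), 3734–3766.

[MS] F. Mengual, M. Solera, *Sharp nonuniqueness for the forced 2D Navier–Stokes and dissipative SQG equations*, arXiv:2601.00331.

[RS] M. Reed, B. Simon, *Methods of Modern Mathematical Physics I: Functional Analysis*, revised ed., Academic Press, 1980.

[V] M. Vishik, *Instability and non-uniqueness in the Cauchy problem for the Euler equations of an ideal incompressible fluid*, Parts I and II, arXiv:1805.09426 and arXiv:1805.09440.
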